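\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir}

\newcommand{\Trocq}{\textsc{Trocq}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\FE}{\mathsf{FE}}
\newcommand{\NU}{\mathsf{NU}}
\newcommand{\UA}{\mathsf{UA}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\ax}{\mathcal{X}}
\newcommand{\ann}{\mathcal{A}}
\newcommand{\U}{\square}
\newcommand{\ta}{2_{\mathrm a}}
\newcommand{\tb}{2_{\mathrm b}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\prop}{\mathsf{prop}}
\newcommand{\ty}{\ \mathsf{type}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\refl}{\mathsf{refl}}
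\newcommand{\ap}{\mathsf{ap}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\bar\varepsilon}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{The Exact Price of Proof Transfer:\\ A Converse to the Trocq Abstraction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Exact Price of Proof Transfer}
\institute{}
\maketitle

\begin{abstract}
This article strengthens the abstraction theorem of the \Trocq{} proof transfer framework, and proves a converse. We give a calculus that derives more transfers, from weaker relations and weaker axioms. A transfer is provable for all types of a given shape if and only if the calculus derives it. This holds without axioms, with function extensionality, with univalence, and in classical logic with unique identity proofs. It is the best one can ask of a decidable calculus, in the sense that transfer for an individual type is undecidable.
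\end{abstract}

\section{Introduction}\label{sec:intro}

A formal library seldom keeps to one representation of a mathematical object, so theorems have to be carried from one representation to another. Parametricity automates this step, at a price. The user must relate the two representations in a sufficiently strong way, and may have to accept axioms. The \Trocq{} framework of Cohen, Crance and Mahboubi~\cite{trocq,trocqj} measures the strength of a relation in a lattice of 36 \emph{classes}, which ranges from arbitrary relations to type equivalences. Its abstraction theorem gives an upper bound on the price of a transfer. This bound is not always the true price.

\begin{example}[Type operators]\label{ex:op}
Consider a statement $\Pi F:\U\to\U.\,P\,F$. To transfer it, one must find a partner for every operator $F'$ on the target side. \Trocq{} does so by restricting the relation between the arguments of $F$ to equivalences and by assuming univalence. Yet it is enough to know that isomorphic types are equal, which, unlike univalence, is compatible with uniqueness of identity proofs. If $P$ uses the values of $F$ only covariantly, no axiom is needed at all.
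\end{example}

\begin{example}[Families over an extended domain]\label{ex:ext}
Suppose that a theorem quantifies over predicates $Q:\Pi i:I.\,V\,i\to\U$, with $I=[0,+\infty]$, and that we want its analogue for $I'=[0,+\infty[$. \Trocq{} asks that every element of $I$ have a partner in $I'$, and this fails for $+\infty$. A classical mathematician would extend the given predicate arbitrarily at $+\infty$. This argument is valid for sets, but we shall see that it is not valid for the types of univalent foundations.
\end{example}

Relational parametricity goes back to Reynolds~\cite{reynolds}, and is available for dependent types as a syntactic translation~\cite{bjp,kl12}. Univalent parametricity~\cite{tts} equips each relation with an equivalence. Anand and Morrisett~\cite{am} instead identify totality and uniqueness conditions that suffice to transfer propositions. \Trocq{} brings raw and univalent parametricity into one calculus, and leaves two problems open.

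\paragraph{The rules ask for too much.} Examples~\ref{ex:op} and~\ref{ex:ext} are valid transfers that \Trocq{} either rejects or obtains from an unnecessarily strong axiom.

\paragraph{Failure is not informative.} When \Trocq{} calls for a stronger relation or for univalence, the abstraction theorem does not say whether the statement or the method is to blame. The tables for products are described as minimal in~\cite{trocq}, but no lower bound is proved there. Moreover, rules that are optimal one at a time need not remain so when composed.

\paragraph{Contributions.} The \emph{shape} of a type is its tree of products, arrows and universes, in which every other subexpression is replaced by its class. This is the information that the formation rules of \Trocq{} inspect. We prove the following.
\begin{itemize}
\item An abstraction theorem for a calculus that strictly extends the formation rules of \Trocq{} and records every axiom used (Theorem~\ref{thm:abs}).
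\item Its converse (Theorem~\ref{thm:complete}). For every shape, every class, and each of four foundations, a transfer is provable for all types of that shape if and only if the calculus derives it. The weakest hypotheses can be computed in linear time in the three non-classical foundations. No decidable calculus is complete for individual types (Proposition~\ref{prop:undec}).
\item The exact table for universes (Theorem~\ref{thm:univ}). It has 399 entries instead of 351, of which 11 instead of 27 require full univalence. Each axiom that it uses is necessary.
\end{itemize}

\paragraph{Outline.} Section~\ref{sec:trocq} recalls \Trocq{}. Section~\ref{sec:pieces} splits classes into elementary requirements and studies them for universes and products. Section~\ref{sec:calculus} presents the calculus and the two main theorems. Section~\ref{sec:models} proves the converse by building countermodels. Section~\ref{sec:apps} gives applications, and Section~\ref{sec:concl} concludes.

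\section{Strengths and limits of \Trocq{}}\label{sec:trocq}

We fix the ambient type theory (\S\ref{ssec:tt}), then recall the classes of relations and the rules that combine them (\S\ref{ssec:classes}).

\subsection{Type theory and axioms}\label{ssec:tt}

Let $\TT$ be intensional Martin-L\"of type theory with cumulative universes $\U_i$, with $\Pi$ and $\Sigma$ types and their $\eta$-rules, with identity types, and with inductive types $\zero,\one,\two$. We write $\equiv$ for conversion, and use elementary facts from~\cite{hott} freely. We consider four axioms, each stated at all levels:
\begin{itemize}
\item $\FE$, function extensionality;
\item $\UA$, univalence;
\item $\NU$, \emph{naive univalence}: any two isomorphic types of a universe are equal;
\item $\CL$, the conjunction of $\FE$, uniqueness of identity proofs (UIP), and the principle $\Pi X:\U_i.\,X+\neg X$.
\end{itemize}
The last one describes the usual classical reading of types as sets. Axiom $\NU$ is consistent with UIP, by the cardinal model of Bauer and Winterhalter~\cite{winterhalter}; no proof below depends on this fact.

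A \emph{set of axioms} $\ax$ is a subset of $\{\FE,\NU,\UA,\CL\}$ that does not contain both $\UA$ and $\CL$, and is closed under the implications $\UA\Rightarrow\FE$, $\UA\Rightarrow\NU$ and $\CL\Rightarrow\FE$. The name of an axiom also denotes the least such set containing it.

\subsection{Classes of relations}\label{ssec:classes}

For $R:A\to A'\to\U$ and $m:A\to A'$, put
\[
G_{\ta}\,m\,R\triangleq\Pi a\,a'.\ m\,a=a'\to R\,a\,a',\qquad
G_{\tb}\,m\,R\triangleq\Pi a\,a'.\ R\,a\,a'\to m\,a=a'.
\]
The six \emph{levels} of~\cite{trocq} are ordered by $0<1<\ta,\tb<3<4$. The structure $\M_0\,R$ is trivial, and $\M_1\,R$ consists of a map $m:A\to A'$. To this map, $\M_{\ta}\,R$ adds $g_1:G_{\ta}\,m\,R$, $\M_{\tb}\,R$ adds $g_2:G_{\tb}\,m\,R$, and $\M_3\,R$ adds both. Finally, $\M_4\,R$ adds to $\M_3\,R$ a proof that $g_1(g_2\,r)=r$ for all $r:R\,a\,a'$.

A \emph{class} is a pair $\alpha=(n,k)$ of levels. Classes form a lattice $\ann$ with top element $\top=(4,4)$. Relation $R$ \emph{has class} $\alpha$ when $\M_n\,R\times\M_k\,R^{-1}$ is inhabited, and
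\[
\Rel^\alpha\,A\,A'\triangleq\Sigma R:A\to A'\to\U.\ \M_n\,R\times\M_k\,R^{-1}.
\]
We write $\mathsf{rel}$ for the first projection. Class $(1,0)$ provides a function $A\to A'$, and thus transfers proofs of $A$ to proofs of $A'$. Under univalence,
\begin{equation}\label{eq:top}
\Rel^\top A\,A'\simeq(A\simeq A')\simeq(A=A')
\end{equation}
by~\cite[Theorem~3]{trocq}.

In \Trocq{}, a universe $\U^\alpha$ is interpreted by the relation $\Rel^\alpha$. It may be given class $\beta$ if $\beta\le(\ta,\ta)$ or, using univalence, if $\alpha=\top$. A product has class $(n,0)$ when its body has class $(n,0)$ and its domain has class $(0,d)$, where $d$ is as follows. The other direction is symmetric.
\[
\begin{array}{c|cccccc}
n&\ 0\ &\ 1\ &\ \ta\ &\ \tb\ &\ 3\ &\ 4\ \\\hline
d\text{ for }\Pi x:A.\,B\ &0&\ta&4&\ta&4&4\\
d\text{ for }A\to B&0&1&\tb&\ta&3&4
\end{array}
\]
The abstraction theorem~\cite[Theorem~6]{trocq} states that a term typed with these rules is related to its translation.

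\section{Classes, piece by piece}\label{sec:pieces}

We first reduce classes to eight requirements (\S\ref{ssec:req}). We then give conditions under which universes (\S\ref{ssec:univ}) and products (\S\ref{ssec:prod}) meet them.

\subsection{Disassembling classes}\label{ssec:req}

\begin{definition}
A \emph{requirement} is a symbol $q^\eps$, with $q\in\{1,\ta,\tb,4\}$ and $\eps\in\{+,-\}$. Relation $R$ \emph{meets} $q^+$ when $\M_q\,R$ is inhabited, and $q^-$ when $\M_q\,R^{-1}$ is. We write $q^+\le(n,k)$ if $q\le n$, and $q^-\le(n,k)$ if $q\le k$. The sign opposite to $\eps$ is $\op$. Relation $R$ is \emph{propositional} when each $R\,a\,a'$ has at most one element.
\end{definition}

The \emph{fibers} of $R$ are $\Fib^+a\triangleq\Sigma a'.\,R\,a\,a'$ and $\Fib^-a'\triangleq\Sigma a.\,R\,a\,a'$. We call $a$ and $a'$ \emph{partners} when $R\,a\,a'$ is inhabited. The next lemma collects elementary facts, several of which appear in~\cite{trocq}.

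\begin{lemma}\label{lem:req}
The following hold in $\TT$.
\begin{enumerate}
\item $R$ meets $\ta^\eps$ iff each fiber $\Fib^\eps$ is inhabited, and $4^\eps$ iff each is contractible.
\item $R$ has class $\alpha$ iff it meets every requirement below $\alpha$.
\item The two maps of a relation of class $(3,3)$ are mutually inverse. The graph of an equivalence has class $\top$.
\item A relation of class $(3,4)$ or $(4,3)$ has class $\top$.
\item A propositional relation that meets $\ta^\eps$ and $\tb^\eps$ meets $4^\eps$. Under UIP, a relation that meets $4^\eps$ is propositional.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\eps=+$. (1) The first claim follows by path induction. Given $\M_4\,R$, the type $R\,a\,a'$ is a retract of $m\,a=a'$, so $\Fib^+a$ is a retract of a singleton. Conversely, let $(m\,a,\rho\,a)$ be the center of $\Fib^+a$. Let $g_1$ transport $\rho\,a$, and let $g_2\,r$ be the first projection of the path from the center to $(a',r)$. Path induction gives $g_1(g_2\,r)=r$.

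(2) Only level 3 needs an argument. If $G_{\ta}\,m\,R$ and $G_{\tb}\,\tilde m\,R$ hold, then $\tilde m\,a=m\,a$ for all $a$, so $G_{\tb}\,m\,R$ holds.

(3) If the maps are $m$ and $n$, then $R\,a\,(m\,a)$ gives $n(m\,a)=a$, and symmetrically. The claim on graphs follows from (1).

(4) In class $(3,4)$, the fiber $\Fib^+a$ is a retract of $\Sigma a'.\,n\,a'=a$. This type is contractible, since $n$ is an equivalence by (3).

(5) The equation $g_1(g_2\,r)=r$ is automatic for a propositional relation. Under UIP, a retract of $m\,a=a'$ is a proposition. \qed
\end{proof}

By (3), equality on any type has class $\top$. We call this the \emph{identity structure}, and weaken it silently to any class. Four small relations will serve as tests. Their classes are immediate from (1).
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{name}&A,\ A'&R\,a\,a'&\text{class}\\\hline
\mathsf{Empty}&\one,\ \zero&\zero&(0,4)\\
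\mathsf{Full}&\one,\ \two&\one&(\ta,4)\\
\mathsf{Point}&\two,\ \one&a=\true&(\tb,4)\\
\mathsf{Twin}&\one,\ \one&\two&(3,3)
\end{array}
\]

\subsection{Universes}\label{ssec:univ}

\begin{theorem}\label{thm:univ}
Consider the relation $\Rel^\alpha$ on $\U_i$. The following hold in $\TT$.
\begin{enumerate}
\item It meets $1^\eps$ and $\ta^\eps$.
\item If $\alpha\ge(3,3)$, it meets $\tb^\eps$ iff $\NU$ holds in $\U_i$. Otherwise it does not meet $\tb^\eps$.
\item Assuming $\FE$, the relation $\Rel^\top$ meets $4^\eps$ iff $\U_i$ is univalent.
\end{enumerate}
In the positive cases of (1) and (2), the map can be taken to be the identity.
\end{theorem}
\begin{proof}
(1) Use the identity structure.

(2) If $m$ witnesses $\tb^\eps$, the identity structure gives $m\,X=X$ for all $X$. So $\tb^\eps$ holds iff $\Rel^\alpha X\,Y\to X=Y$ holds for all $X,Y$. If $\alpha\ge(3,3)$, this is $\NU$, by Lemma~\ref{lem:req}(3) and the fact that isomorphisms are equivalences. Otherwise $\alpha$ lies below one of $(\ta,4)$, $(\tb,4)$, $(4,\ta)$, $(4,\tb)$. Then $\mathsf{Full}$, $\mathsf{Point}$ or one of their converses relates $\one$ and $\two$ in some order, and these types are not equal.

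(3) Univalence makes the fibers contractible, by~\eqref{eq:top}. Conversely, being an equivalence is a proposition under $\FE$, so $X\simeq Y$ is a retract of $\Rel^\top X\,Y$ through graphs. If the fibers are contractible, then so is $\Sigma Y.\,X\simeq Y$, or its mirror image, and this is equivalent to univalence. \qed
\end{proof}

Thus $\U^\alpha$ has class $\beta$ without axioms for $36\cdot9=324$ pairs $(\alpha,\beta)$, with $\NU$ for $4\cdot16=64$ further pairs, and with $\UA$ for 11 more. \Trocq{} has the first 324, and 27 of the others, all under $\UA$. Theorem~\ref{thm:complete} will show that no further pair is provable from $\UA$.

\subsection{Products}\label{ssec:prod}

Fix $R:A\to A'\to\U$, families $B$ over $A$ and $B'$ over $A'$, and a relation $S_r:B\,x\to B'\,x'\to\U$ for each $r:R\,x\,x'$. The product relation is
\[
\Pi(R,S)\,f\,f'\triangleq\Pi x\,x'\,(r:R\,x\,x').\ S_r\,(f\,x)\,(f'\,x').
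\]
Items (1) and (2) below, and the non-dependent case of (3), are the combinators of~\cite{trocq}. Item (4) is a classical form of the extension of type families along embeddings~\cite{escardo}.

\begin{lemma}\label{lem:prod}
The following hold in $\TT$, as do their mirror images.
\begin{enumerate}
\item If $R$ meets $\ta^-$ and each $S_r$ meets $1^+$, then $\Pi(R,S)$ meets $1^+$. Under $\FE$, the same holds with $\tb^+$ in place of $1^+$.
\item If $R$ meets $4^-$ and each $S_r$ meets $\ta^+$, then $\Pi(R,S)$ meets $\ta^+$. Under $\FE$, the same holds with $4^+$ in place of $\ta^+$.
\item Given $n:A'\to A$ and maps $\mu_{x,x'}:B\,x\to B'\,x'$ for \emph{all} $x,x'$, put $m\,f\,x'\triangleq\mu_{n x',x'}(f\,(n\,x'))$. If $G_{\tb}\,n\,R^{-1}$ holds, and $G_{\ta}\,\mu_{x,x'}\,S_r$ holds for all $r:R\,x\,x'$, then $G_{\ta}\,m\,\Pi(R,S)$ holds.
\item Under $\CL$, suppose that $R$ is propositional and meets $\tb^-$, that each $B'\,x'$ is inhabited, and that each $S_r$ meets $\ta^+$. Then $\Pi(R,S)$ meets $\ta^+$.
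\item Under $\FE$, if each $S_r$ is propositional, so is $\Pi(R,S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $m_r$ for the map of $S_r$. In (1) and (2), choose $(n\,x',\rho\,x'):\Fib^-x'$ and put
\begin{equation}\label{eq:map}
m\,f\,x'\triangleq m_{\rho x'}(f\,(n\,x')).
\end{equation}
(1) A witness relating $f$ to $f'$, applied to $\rho\,x'$, gives $m\,f\,x'=f'\,x'$ when the $S_r$ meet $\tb^+$. Conclude by $\FE$.

(2) The type $S_r\,(f\,x)\,(m\,f\,x')$ is inhabited when $(x,r)$ is the center of $\Fib^-x'$, hence for all $(x,r)$ by transport. Under $\FE$, the fiber over $f$ is equivalent to
\[
\Pi x'.\,\Sigma b'.\,\Pi((x,r):\Fib^-x').\,S_r\,(f\,x)\,b'\ \simeq\ \Pi x'.\,\Sigma b'.\,S_{\rho x'}\,(f\,(n\,x'))\,b',
\]
which is contractible when the $S_r$ meet $4^+$.

(3) Let $r:R\,x\,x'$. The type $S_r\,(f\,x)\,(\mu_{z,x'}(f\,z))$ is inhabited for $z=x$, and $r$ gives $n\,x'=x$. Transport along this path.

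(4) The hypotheses make each $\Fib^-x'$ a proposition. Decide it. If it has an element $(x_0,r_0)$, put $f'\,x'\triangleq m_{r_0}(f\,x_0)$, and otherwise take any inhabitant of $B'\,x'$. Every $(x,r):\Fib^-x'$ equals $(x_0,r_0)$, so $f$ and $f'$ are related.

(5) Propositions are closed under products. \qed
\end{proof}

\section{A calculus for exact proof transfer}\label{sec:calculus}

We define the annotated types and the requirements they meet (\S\ref{ssec:types}), prove the abstraction theorem (\S\ref{ssec:abs}), and state its converse (\S\ref{ssec:conv}). Fix a set of axioms $\ax$.

\subsection{Annotated types}\label{ssec:types}

We make the passage between types and elements of universes explicit:
\begin{align*}
A,B&::=\U_i^\alpha\mid\El^\alpha M\mid\Pi x:A.\,B\mid A\to B,\\
M,N&::=x\mid M\,N\mid\lambda x:A.\,M\mid\code{A}^\alpha.
\end{align*}
Constants are treated as variables of the context. A type $\El^\alpha M$ is an \emph{atom} of class $\alpha$. Atoms and universes are \emph{leaves}. The other types are \emph{products}, either \emph{dependent} ones or \emph{arrows}, each with a \emph{domain} $A$ and a \emph{body} $B$. Every type is an iterated product over zero or more \emph{premises}, ending in a leaf, its \emph{head}.

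\begin{definition}
A \emph{kind} is a type whose head is a universe $\U^\alpha$. It is \emph{two-sided} if $\alpha\ge(1,1)$, and \emph{one-sided} otherwise. A type is \emph{flat} if it is a universe, a one-sided kind, or a product whose domain and body are both flat.
\end{definition}

Figure~\ref{fig:meets} defines $A\rhd q^\eps$ and $A\rhd\prop$ by recursion on $A$. We write $A\rhd\alpha$ when $A\rhd q^\eps$ for all $q^\eps\le\alpha$, and $\rhd_\ax$ when the axioms need mention. Rows 2, 3, 7, 8, 10 and the arrow case of row 5 reproduce the table of \S\ref{ssec:classes}. The remaining cases are new. Inspection of the leaves and of row 9 shows that
\begin{equation}\label{eq:cl}
\text{if }\CL\in\ax,\text{ then }A\rhd4^\eps\text{ iff }A\rhd\ta^\eps,\ A\rhd\tb^\eps\text{ and }A\rhd\prop.
\end{equation}

\begin{figure}[t]
\[
\begin{array}{l@{\qquad}l}
\El^\alpha M\rhd q^\eps&\text{iff }q^\eps\le\alpha\text{ or }\alpha\in\{(3,4),(4,3)\}\\
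\El^\alpha M\rhd\prop&\text{iff }\CL\in\ax\text{ and }\alpha\not\le(3,3)\\
\U^\alpha\rhd1^\eps,\ \U^\alpha\rhd\ta^\eps&\text{always}\\
\U^\alpha\rhd\tb^\eps&\text{iff }\NU\in\ax\text{ and }\alpha\ge(3,3)\\
\U^\alpha\rhd4^\eps&\text{iff }\UA\in\ax\text{ and }\alpha=\top\\
\U^\alpha\rhd\prop&\text{never}
\end{array}
\]
\[
\begin{array}{r@{\quad}l@{\quad}l@{\qquad}l}
&\text{goal}&\text{case}&\text{condition}\\\hline
1&1^\eps&C\text{ is a kind}&\text{none}\\
2&&C\text{ is an arrow}&A\rhd1^{\op},\ B\rhd1^\eps\\
3&&\text{otherwise}&A\rhd\ta^{\op},\ B\rhd1^\eps\\\hline
4&\ta^\eps&C\text{ is a one-sided kind}&\text{none}\\
5&&C\text{ is an arrow, or }B\text{ is flat}&A\rhd\tb^{\op},\ B\rhd\ta^\eps\\
6&&B\text{ is a kind and }\CL\in\ax&A\rhd\tb^{\op},\ A\rhd\prop,\ B\rhd\ta^\eps\\
7&&\text{otherwise}&A\rhd4^{\op},\ B\rhd\ta^\eps\\\hline
8&\tb^\eps&&\FE\in\ax,\ A\rhd\ta^{\op},\ B\rhd\tb^\eps\\\hline
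9&4^\eps&\CL\in\ax&C\rhd\ta^\eps,\ C\rhd\tb^\eps,\ C\rhd\prop\\
10&&\text{otherwise}&\FE\in\ax,\ A\rhd4^{\op},\ B\rhd4^\eps\\\hline
11&\prop&&B\rhd\prop
\end{array}
\]
\caption{Requirements met by leaves, and by a product $C$ with domain $A$ and body $B$. For each goal, the first row whose case applies gives a necessary and sufficient condition.}\label{fig:meets}
\end{figure}

\subsection{The abstraction theorem}\label{ssec:abs}

The \emph{erasure} $|\cdot|$ forgets classes, $\El$ and $\code{\cdot}$, and produces a term of $\TT$. A prime renames each variable $x$ to $x'$. Contexts, types and terms are translated as follows:
\begin{align*}
\tr{\Delta,x:A}&=\tr\Delta,\ x:|A|,\ x':|A|',\ x_R:\tr A\,x\,x',\\
\tr{\U_i^\alpha}&=\Rel^\alpha,\qquad\tr{\El^\alpha M}=\mathsf{rel}(M_R),\\
\tr{\Pi x:A.\,B}&=\lambda f\,f'.\,\Pi x\,x'\,(x_R:\tr A\,x\,x').\,\tr B\,(f\,x)\,(f'\,x'),\\
(M\,N)_R&=M_R\,|N|\,|N|'\,N_R,\qquad(\lambda x:A.\,M)_R=\lambda x\,x'\,x_R.\,M_R.
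\end{align*}
An arrow is translated like a dependent product. The term $(\code A^\alpha)_R$ pairs $\tr A$ with a structure of class $\alpha$, built in the proof of Theorem~\ref{thm:abs}. The typing rules are in Figure~\ref{fig:typing}.

\begin{figure}[t]
\begin{mathpar}
\inferrule{\ }{\Delta\vdash\U_i^\alpha\ty_{i+1}}
\and
\inferrule{\Delta\vdash A\ty_i\\ i\le j}{\Delta\vdash A\ty_j}
\and
\inferrule{\Delta\vdash M:\U_i^\alpha}{\Delta\vdash\El^\alpha M\ty_i}
\and
\inferrule{\Delta\vdash A\ty_i\\ \Delta,x:A\vdash B\ty_i}{\Delta\vdash\Pi x:A.\,B\ty_i}
\and
\inferrule{\Delta\vdash A\ty_i\\ \Delta\vdash B\ty_i}{\Delta\vdash A\to B\ty_i}
\and
\inferrule{\Delta\vdash A\ty_i\\ A\rhd\alpha}{\Delta\vdash\code A^\alpha:\U_i^\alpha}
\and
\inferrule{(x:A)\in\Delta}{\Delta\vdash x:A}
\and
\inferrule{\Delta,x:A\vdash M:B}{\Delta\vdash\lambda x:A.\,M:\Pi x:A.\,B}
\and
\inferrule{\Delta\vdash M:\Pi x:A.\,B\\ \Delta\vdash N:A}{\Delta\vdash M\,N:B[x:=N]}
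\and
\inferrule{\Delta\vdash M:A\\ \Delta\vdash B\ty_i\\ |A|\equiv|B|\\ \tr A\equiv\tr B}{\Delta\vdash M:B}
\end{mathpar}
\caption{Typing rules. Contexts consist of well-formed types. The two conversions in the last rule take place in $\TT+\ax$.}\label{fig:typing}
\end{figure}

\begin{theorem}[Abstraction theorem]\label{thm:abs}
The following hold in $\TT+\ax$.
\begin{enumerate}
\item If $\Delta\vdash A\ty_i$, then $\tr\Delta\vdash\tr A:|A|\to|A|'\to\U_i$. In this context, $\tr A$ meets $q^\eps$ whenever $A\rhd q^\eps$, and is propositional whenever $A\rhd\prop$.
\item If $\Delta\vdash M:A$, then $|\Delta|\vdash|M|:|A|$ and $\tr\Delta\vdash M_R:\tr A\,|M|\,|M|'$.
\end{enumerate}
\end{theorem}
\begin{proof}
We define evidence for $A\rhd q^\eps$ and $A\rhd\prop$ by recursion on the syntax, together with the translation. For $q\ne4$, we keep the map and its property as separate terms. We describe $\eps=+$.

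For an atom $\El^\alpha M$, the evidence comes from $M_R$ and Lemma~\ref{lem:req}. For a universe it comes from Theorem~\ref{thm:univ}. In row 1, the map sends everything to the family with constant value $\one$. In row 4, the class of the head is below $(4,0)$ or below $(0,4)$. Every type is related to $\one$ in class $(4,0)$ and to $\zero$ in class $(0,4)$, so the map can again be constant, with value the constant family $\one$ or $\zero$ respectively. Row 2 uses the map of Lemma~\ref{lem:prod}(3), and row 5 uses all of that item. Rows 3 and 8 use Lemma~\ref{lem:prod}(1), and rows 7 and 10 use Lemma~\ref{lem:prod}(2). Row 6 uses Lemma~\ref{lem:prod}(4), as kinds are inhabited. Row 9 uses Lemma~\ref{lem:req}(5), and row 11 uses Lemma~\ref{lem:prod}(5). Finally, $(\code A^\alpha)_R$ assembles the evidence by Lemma~\ref{lem:req}(2).

Row 5 needs a map for $B$ that does not depend on $x_R$. For an arrow this is clear. For flat $B$, we strengthen the induction hypothesis:
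\begin{quote}
If $A$ is flat and $A\rhd q^\eps$ with $q\in\{\ta,\tb\}$, then the map of the evidence is well typed in $|\Delta|,|\Delta|'$, that is, without the witness variables.
\end{quote}
Indeed, the map is the identity for a universe and is constant in row 4. Other one-sided cases do not arise, since a one-sided kind never satisfies $\rhd\,\tb^\eps$. For a product of flat types, the applicable row is 5 or 8. Its map is built from the maps of the domain and of the body alone: in~\eqref{eq:map}, the witness $\rho\,x'$ is substituted for a variable that does not occur.

Substituting a term for a variable changes neither the tree of products of a type nor the classes of its leaves, and hence selects the same rows. A structural induction therefore shows that translation and evidence commute with substitution. In particular,
\[
\tr{B[x:=N]}=\tr B[x:=|N|,\ x':=|N|',\ x_R:=N_R].
\]

The theorem now follows by induction on typing derivations, proving also that erasure preserves typing. The formation rules and the rule for $\code A^\alpha$ are covered by the results just cited. Variables and abstractions are typed by the definition of $\tr\Delta$ and of $\tr{\Pi x:A.\,B}$. Application uses the displayed equation. The last rule is conversion in $\TT+\ax$. \qed
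\end{proof}

\begin{remark}\label{rmk:trocq}
With $\ax=\UA$, each formation rule of \Trocq{} is derivable, and yields the same relation. Its sort rule is $\code{\U^\alpha}^\beta$. Its product rule is $\code{\Pi x:\El^\alpha A.\,\El^\beta B}^\gamma$, and similarly for arrows. Weakening between sorts is $\code{\El^\alpha M}^\beta$, and is lifted to functions by $\eta$-expansion. Our conversion rule contains $\beta$-conversion, and identifies $\El^\alpha\code A^\alpha$ with $A$. The difference in presentation is that a weakening is written in the term, whereas \Trocq{} inserts it through a subtyping rule. We therefore do not need, and do not prove, that different insertions agree.
\end{remark}

\subsection{The converse}\label{ssec:conv}

The \emph{shape} of a type is obtained by forgetting the names of bound variables and the term $M$ in each atom $\El^\alpha M$. An atom retains its class and its universe level. Whether $A\rhd\gamma$ holds depends only on the shape of $A$.

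Each shape $S$ has a \emph{generic type} $T_S$, in a context $\Delta_S$. Going from left to right, consider an atom of class $\alpha$ and level $j$. Let $x_1:A_1,\dots,x_n:A_n$ be the variables bound by the dependent products in whose body it lies. Declare in $\Delta_S$ a fresh variable $P:\Pi x_1:A_1\dots\Pi x_n:A_n.\,\U_j^\alpha$, and use $\El^\alpha(P\,x_1\dots x_n)$ as the atom.

\begin{theorem}[Completeness]\label{thm:complete}
Let $\ax$ be one of $\emptyset$, $\FE$, $\UA$, $\CL$. For every shape $S$ and every class $\gamma$, the following are equivalent:
\begin{enumerate}
\item $S\rhd_\ax\gamma$;
\item whenever $\Delta\vdash A\ty_i$ and $A$ has shape $S$, the theory $\TT+\ax$ proves in context $\tr\Delta$ that $\tr A$ has class $\gamma$;
\item $\TT+\ax$ proves in context $\tr{\Delta_S}$ that $\tr{T_S}$ has class $\gamma$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:abs} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is a special case. The next section proves $(3)\Rightarrow(1)$. For $\gamma=(1,0)$, statement (3) just says that there is \emph{some} term of type $|T_S|\to|T_S|'$. The theorem thus constrains every method of proof, compositional or not.

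\section{Countermodels}\label{sec:models}

We describe four models (\S\ref{ssec:models}) and concrete obstructions to the requirements (\S\ref{ssec:defects}). We show how an obstruction passes through a product (\S\ref{ssec:steps}), and conclude by induction on shapes (\S\ref{ssec:end}). The metatheory is ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots$.

\subsection{Four models}\label{ssec:models}

Three of the models are standard.
\begin{itemize}
\item The model $\mathcal Z$ of sets, with $\U_i=V_{\kappa_i}$, validates $\CL$.
\item The groupoid model $\mathcal G$ of Hofmann and Streicher~\cite{hs} validates $\FE$. Here $\U_i$ is the groupoid whose objects are the groupoids in $V_{\kappa_i}$, and whose morphisms are the \emph{isomorphisms} between them.
\item Voevodsky's simplicial model $\mathcal S$ validates $\UA$~\cite{klsimp} and excluded middle for propositions~\cite{kllem}.
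\end{itemize}

The fourth model, $\mathcal E$, refutes $\FE$ but retains the $\eta$-rules and classical reasoning. It is a set-theoretic variant of the modified realizability of Streicher~\cite{streicher} and of the exceptional translation of P\'edrot and Tabareau~\cite{pt}.

A \emph{marked set} is a set with a base point and a subset of \emph{good} elements; the other elements are \emph{bad}. Fix a hereditarily finite marked set $J$ that is not the value of any type former below. A context is a set with a subset of good elements. A type over it is a family of marked sets that differs from $J$ at good indices. A term is a section that is good at good indices. Two types, or two terms, are equal when they agree at \emph{all} indices. An extended context consists of all pairs, a pair being good when both components are. The type formers are as follows.
\begin{itemize}
\item A $\Pi$-type consists of all dependent functions. Its base point is defined pointwise, and a function is good when it preserves goodness. A $\Sigma$-type consists of all pairs, with base point and goodness defined componentwise.
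\item The good elements of $\zero$, $\one$, $\two$ and $a=b$ are their elements in $\mathcal Z$. Each has one further element, its base point, which is bad. Eliminators send this element to the base point of the motive.
\item $\U_i$ consists of the marked sets in $V_{\kappa_i}$. Its base point is $J$, and all other elements are good.
\end{itemize}
These operations commute with substitution and preserve goodness, and the $\beta$- and $\eta$-rules hold as equalities of functions. So $\mathcal E$ is a model of $\TT$. A closed type is inhabited in $\mathcal E$ iff it has a good element.

Each of the four models has, at every level, an operator $\delta:\U_i\to\two$ with
\[
X\to\delta X=\true\qquad\text{and}\qquad\neg X\to\delta X=\false.
\]
It tests whether $X$ has an element in $\mathcal Z$, an object in $\mathcal G$, or a good element in $\mathcal E$. In $\mathcal S$ it decides the proposition $\neg X$. Case analysis on $\delta X$ and $\delta Y$ shows that $\delta X=\delta Y$ whenever $X$ and $Y$ are logically equivalent.

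In $\mathcal G$, let $K:\U_0$ be the one-object groupoid $\mathbb Z/2$, and in $\mathcal S$ let $K$ be its nerve. It has a point $*$ and a loop $\ell\ne\refl$. The group law gives $\varphi:K\to K\to K$, such that $\varphi\,x\,*=x$, $\varphi\,x\,x=*$, and each $\varphi\,x$ is an equivalence. Applying $\varphi\,x$ to paths yields:
\begin{itemize}
\item[(K1)] a term $h:\Pi x:K.\,x=x$ with $h\,*\ne\refl$;
\item[(K2)] injections $j:(x=y)\to(\varphi\,x\,y=*)$, for all $x,y:K$.
\end{itemize}
In $\mathcal S$, univalence shows that $x\mapsto(*=x)$ is an equivalence from $K$ to the connected component of $\two$ in $\U_i$. Sending the other components to $*$, we get:
\begin{itemize}
\item[(K3)] in $\mathcal S$, the type $K$ is a retract of each $\U_i$.
\end{itemize}

\subsection{Instances and defects}\label{ssec:defects}

From now on we argue in the internal language of a model. An \emph{instance} of a shape $S$ is a closed element of $\tr{\Delta_S}$. It gives each atom a left value, a right value and a structure of the required class, and so determines a relation $\tr{T_S}$. In the body of a dependent product over $x$, left values may depend on $x$, right values on $x'$, and structures on $x,x',x_R$. We use this freedom only when we say so.

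The \emph{trivial instance} interprets every atom by $\two$ with the identity structure. It has a \emph{point}, that is, an element related to itself. This is the constant function with value $\true$ or $\one$, according to whether the head is an atom or a universe.

\begin{definition}
For $R:A\to A'\to\U$, we define \emph{defects} as follows.
\begin{itemize}
\item A $1^+$-defect is an element of $A$ with a proof of $\neg A'$.
\item A $\ta^+$-defect is an element of $A$ without a partner.
\item A $\tb^+$-defect is an element of $A$ with two unequal partners.
\item In $\mathcal G$ and $\mathcal S$, a $4^+$-defect consists of a map $c:A\to K$, a path $\tau_r:c\,x=*$ for each $r:R\,x\,x'$, and two elements $(a'_0,r_0)$, $(a'_1,r_1)$ of one fiber $\Fib^+a$ such that $\tau_{r_0}\ne\tau_{r_1}$.
\end{itemize}
A $q^-$-defect of $R$ is a $q^+$-defect of $R^{-1}$. In $\mathcal Z$, we say that $R$ has \emph{twins} when some $R\,a\,a'$ has two distinct elements.
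\end{definition}

A $q^\eps$-defect contradicts $q^\eps$; for $q=4$ this is Lemma~\ref{lem:req}(1). A $1^\eps$-defect is also a $\ta^\eps$-defect. In $\mathcal G$ and $\mathcal S$ we also have:
\begin{itemize}
\item[(Sep)] If a boolean function of $(x,x',r)$ separates two elements of a fiber $\Fib^\eps$, then $R$ has a $4^\eps$-defect. In particular, a $\tb^\eps$-defect yields a $4^\eps$-defect.
\end{itemize}
Indeed, take $c$ constant at $*$, and let the boolean choose between $\refl$ and $\ell$. For a $\tb^+$-defect with partners $a'_0\ne a'_1$, use the boolean $\delta(x'=a'_0)$.

\subsection{Propagating defects}\label{ssec:steps}

Let $T$ be a shape with head $H$. Unless otherwise stated, we give its premises the trivial instance. For $u:H$ we write $\hat u:T$ for the constant function, and for $t:T$ we write $t\dn:H$ for its value at the points of the premises. Both operations preserve relatedness, and $\hat u\dn\equiv u$.

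If $H$ is a universe, let $\iota:\two\to H$ send $\true$ to $\one$ and $\false$ to $\zero$, and let $o\triangleq\delta$. If $H$ is an atom interpreted by $\two$, let $\iota$ and $o$ be the identity. In all cases $o(\iota\,b)=b$, and $\iota\,b$ is related to itself. Unless $H$ is a one-sided universe, $o$ takes equal values on related elements.

The first lemma shows that a shape which is not flat can detect how a relation acts on one of its atoms.

\begin{lemma}\label{lem:probe}
Let $T$ be a shape that is not flat. To each $E:\U_0$ one can associate values for the atoms of $T$, giving a type $T(E)$, and functions $\up:E\to T(E)$ and $\obs:E\to T(E)\to\two$. To each equivalence $\theta:E\simeq E'$ one can associate an instance of $T$ with the left values of $E$ and the right values of $E'$, such that:
\begin{enumerate}
\item $\obs\,e_1\,(\up\,e_2)=\delta(e_1=e_2)$;
\item $\up\,e$ is related to $\up\,(\theta\,e)$;
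\item if $t$ is related to $t'$, then $\obs\,e\,t=\obs\,(\theta\,e)\,t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $T$. If $H$ is an atom, interpret it by $E$, $E'$ and the graph of $\theta$. Put $\up\,e\triangleq\hat e$ and $\obs\,e\,t\triangleq\delta(t\dn=e)$. The three properties follow from the invariance of $\delta$ under logical equivalence.

Otherwise $H$ is a two-sided universe, and some premise $D$ is not flat. Give $D$ the instance provided by the induction hypothesis. Let $\up\,e$ be the function that returns $\iota(\obs_D\,e\,y)$, where $y$ is its argument of type $D$. Let $\obs\,e\,t$ be $o$ applied to the value of $t$ at $\up_D\,e$ and at the points of the other premises. Then
\[
\obs\,e_1\,(\up\,e_2)=\obs_D\,e_2\,(\up_D\,e_1)=\delta(e_2=e_1)=\delta(e_1=e_2).
\]
Property (2) follows from (3) for $D$. Property (3) follows from (2) for $D$, since $o$ agrees on related elements. \qed
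\end{proof}

\begin{lemma}\label{lem:steps}
Let $C$ be a product shape with domain $S$, body $T$ and head $H$. If an instance of $T$ has a $q^+$-defect, or has twins, then so does an instance of $C$. Moreover, in each line below, a defect of an instance of $S$ yields the indicated defect of an instance of $C$.
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
&\text{defect of }S&\text{hypothesis}&\text{defect of }C\\\hline
\mathrm{(a)}&1^-&H\text{ is an atom}&1^+\\
\mathrm{(b)}&\ta^-&H\text{ is an atom, }C\text{ is dependent}&1^+\\
\mathrm{(c)}&\ta^-&\text{none}&\tb^+\\
\mathrm{(d)}&\tb^-&H\text{ is an atom or is two-sided}&\ta^+\\
\mathrm{(e)}&4^-\text{, or twins}&T\text{ is not flat, }C\text{ is dependent}&\ta^+\\
\mathrm{(f)}&4^-&H\text{ is an atom, or }H=\U^\top\text{ in }\mathcal S&4^+
\end{array}
\]
The same holds with the signs exchanged.
\end{lemma}
\begin{proof}
For the first claim, give $S$ the trivial instance, with point $s$ and witness $s_R$. Replace each element and each witness in the defect by a constant function. Evaluation at $s$, or at $(s,s,s_R)$ for witnesses, shows that the required negations still hold. For a $4^+$-defect, also precompose $c$ and $\tau$ with these evaluations.

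For the other claims, let $R:A\to A'\to\U$ be the given instance of $S$.

(a) We have $a':A'$ and $\neg A$. Interpret $H$ by $\zero$. The left type of $C$ is inhabited because $A$ is empty. An element $f'$ of the right type would give $(f'a')\dn:\zero$.

(b) Let $a'$ have no partner. Give $H$ the left value $\one$. Give it the right value $\zero$ if $\delta(x'=a')=\true$, and $\one$ otherwise. Any $x_R:R\,x\,x'$ shows that $x'\ne a'$, so the two values are then equal, and the identity structure applies. The left type of $C$ is inhabited, and evaluation at $a'$ refutes the right type.

(c) Let $a'$ have no partner. Put $f\,x\triangleq\widehat{\iota\,\false}$, and define
\[
f'_0\,x'\triangleq\widehat{\iota\,\false},\qquad f'_1\,x'\triangleq\widehat{\iota(\delta(x'=a'))}.
\]
These agree at every $x'$ that has a partner, so both are related to $f$. They differ at $a'$.

(d) Let $a_0\ne a_1$ be partners of $a'$. Put $f\,x\triangleq\widehat{\iota(\delta(x=a_0))}$. If $f'$ were related to $f$, then $o((f'a')\dn)$ would be both $\true$ and $\false$.

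(e) We first find a type $E$ with an element $e$, a family $E'$ over $A'$, equivalences $\theta_r:E\simeq E'x'$ for $r:R\,x\,x'$, and two elements $(a_0,r_0),(a_1,r_1)$ of a fiber $\Fib^-a'$, such that $\theta_{r_0}e\ne\theta_{r_1}e$. For a $4^-$-defect $(c,\tau)$, take
\[
E\triangleq(*=*),\quad e\triangleq\refl,\quad E'x'\triangleq(c\,x'=*),\quad\theta_r\,p\triangleq\tau_r\cdot p.
\]
For twins $r_0\ne r_1$ in $R\,a\,a'$, take $E=E'x'=\two$ and $e=\true$. Let $\theta$ be negation at $(a,a',r_1)$, and the identity elsewhere.

Now interpret $T$ by Lemma~\ref{lem:probe}, using $E$ on the left, $E'x'$ on the right, and $\theta_{x_R}$ between them. Put $f\,x\triangleq\up\,e$, and suppose that $f'$ is related to $f$. Let $e_1\triangleq\theta_{r_1}^{-1}(\theta_{r_0}e)$, so that $e_1\ne e$. Using first $r_0$ and then $r_1$, we get
\begin{align*}
\obs\,(\theta_{r_0}e)\,(f'a')&=\obs\,e\,(\up\,e)=\true,\\
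\obs\,(\theta_{r_1}e_1)\,(f'a')&=\obs\,e_1\,(\up\,e)=\false.
\end{align*}
The left-hand sides are equal, a contradiction.

(f) Let the defect consist of $c:A'\to K$, the paths $\tau_r$, and $(a_0,r_0),(a_1,r_1):\Fib^-a'$. If $H$ is an atom, interpret it by $K$ with the identity structure. In both cases, witnesses for $H$ may be identified with paths, using~\eqref{eq:top} for $\U^\top$. There are also maps $s:K\to H$ and $p:H\to K$ with $p\circ s$ homotopic to the identity, using (K3) for $\U^\top$.

A witness $w$ relating any $f$ to any $f'$ gives, at $r_k$ and at the points of the premises, a path $w_k:(f\,a_k)\dn=(f'a')\dn$. Using (K2), put
\[
\tilde c\,f\triangleq\varphi\,\bigl(p((f\,a_0)\dn)\bigr)\,\bigl(p((f\,a_1)\dn)\bigr),\qquad
\tilde\tau_w\triangleq j\bigl(\ap_p(w_0\cdot w_1^{-1})\bigr):\tilde c\,f=*.
\]
Consider $f\,x\triangleq\widehat{s\,*}$. It has the partner $x'\mapsto\widehat{s\,*}$, with witness $\refl$ at every $r$. It also has the partner $x'\mapsto\widehat{s(c\,x')}$, with witness $\ap_s(\tau_r^{-1})$ at $r$. The corresponding arguments of $j$ are $\refl$ and $\ap_{p\circ s}(\tau_{r_0}^{-1}\cdot\tau_{r_1})$. They differ, because $p\circ s$ is an equivalence and $\tau_{r_0}\ne\tau_{r_1}$. As $j$ is injective, we have a $4^+$-defect.

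All the hypotheses are symmetric, so exchanging left and right proves the last claim. \qed
\end{proof}

\begin{lemma}\label{lem:fe}
In $\mathcal E$, the trivial instance of any product shape has a $\tb^\eps$-defect.
\end{lemma}
\begin{proof}
In the trivial instance of any shape, the base point is bad. This holds for $\two$ and for universes, and passes to products because every domain has a good element, its point.

Now let $u$ be the base point of the domain, and let $t$ be the point of the body, with witness $t_R$. Let $f_0$ be constant with value $t$. Let $f_1$ agree with $f_0$ except at $u$, where it returns the base point of the body. Both functions are good, since $u$ is bad, and they differ, since $t$ is good. Each of them is related to $f_0$, in either order, by the witness that returns $t_R$ on good arguments and a base point on the others. \qed
\end{proof}

\subsection{Proof of completeness}\label{ssec:end}

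\begin{proposition}\label{prop:defect}
Let $S$ be a shape.
\begin{enumerate}
\item Let $(\ax,\mathcal M)$ be $(\FE,\mathcal G)$ or $(\UA,\mathcal S)$. If $S\rhd_\ax q^\eps$ fails, some instance of $S$ in $\mathcal M$ has a $q^\eps$-defect.
\item If $S\rhd_\CL q^\eps$ fails and $q\ne4$, some instance in $\mathcal Z$ has a $q^\eps$-defect. If $S\rhd_\CL\prop$ fails, some instance in $\mathcal Z$ has twins.
\item If $S\rhd_\FE q^\eps$ holds and $S\rhd_\emptyset q^\eps$ fails, some instance in $\mathcal E$ has a $q^\eps$-defect when $q\ne4$, and a $\tb^\eps$-defect when $q=4$.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove (1) and (2) by induction on $S$, for both signs at once. We describe $\eps=+$.

\emph{Atoms.} Let the class be $\alpha=(n,k)$. If $1^+$ fails, then $\alpha\le(0,4)$, and we use $\mathsf{Empty}$. If $\ta^+$ fails, then $\alpha\le(\tb,4)$, and we use $\mathsf{Point}$. If $\tb^+$ fails, then $\alpha\le(\ta,4)$, and we use $\mathsf{Full}$. If $\prop$ fails, then $\alpha\le(3,3)$, and we use $\mathsf{Twin}$. If $4^+$ fails, there are three cases.
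\begin{itemize}
\item If $n\le\ta$, use $\mathsf{Full}$ and (Sep).
\item If $n=3$, then $k\le3$. Use $\mathsf{Twin}$ and (Sep).
\item If $n=\tb$, relate $K$ to $\one$ by $R\,x\,x'\triangleq(x=*)$. This relation has class $(\tb,4)$. Take $c$ to be the identity and $\tau_r\triangleq r$. The witnesses $\refl$ and $\ell$ over $*$ complete the defect.
\end{itemize}

\emph{Universes.} If $\Rel^\alpha$ relates two unequal types, it has a $\tb^\eps$-defect for both signs, because each type is also related to itself. In $\mathcal Z$, take two distinct singletons. In $\mathcal G$, take $\one$ and the groupoid with two uniquely isomorphic objects, which are equivalent but not isomorphic. In $\mathcal S$, when $\alpha\not\ge(3,3)$, take $\one$ and $\two$ as in Theorem~\ref{thm:univ}. With (Sep), this covers all failures of $\tb^\eps$ and $4^\eps$ but one, namely $4^\eps$ in $\mathcal S$ with $\alpha\ge(3,3)$ and $\alpha\ne\top$.

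In that case one component of $\alpha$ is 3. Consider two elements of $\Rel^\alpha K\,K$. The first is the identity structure. The second is obtained from it by composing $g_1$, on the side of level 3, with the loops $h$ of (K1). On that side, the statement ``$g_1(g_2\,r)=r$ for all $r$'' holds for the first and fails for the second. Applying $\delta$ to this statement separates them, so (Sep) applies.

Finally, the graphs of the identity and of negation on $\two$ are twins in $\mathcal Z$.

\emph{Products.} Rows 1 and 4 of Figure~\ref{fig:meets} never fail, row 9 is excluded by the statement, and $\FE\in\ax$. If the condition on the body fails, apply the induction hypothesis and the first claim of Lemma~\ref{lem:steps}. Otherwise a condition on the domain fails. Apply the induction hypothesis to the domain, and then the following item of Lemma~\ref{lem:steps}.
\begin{itemize}
\item In rows 2 and 3, the head is an atom. Use (a) and (b) respectively.
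\item In row 5, the product is not a one-sided kind. Use (d).
\item In row 6, the body is not flat either, and the product is dependent. Use (d) if $\tb^-$ fails, and (e) if $\prop$ fails.
\item In row 7, use (e) in $\mathcal G$ and $\mathcal S$. In $\mathcal Z$, the head is an atom, since row 6 did not apply. By~\eqref{eq:cl}, the domain fails $\ta^-$, $\tb^-$ or $\prop$. Use (b), (d) or (e) respectively.
\item In row 8, use (c).
\item In row 10, the body satisfies $\rhd\,4^+$. So its head is an atom, or is $\U^\top$ with $\ax=\UA$. Use (f).
\end{itemize}

We prove (3) by a second induction. The two sets of axioms agree on leaves, so $S$ is a product. If $q$ is $\tb$ or $4$, apply Lemma~\ref{lem:fe}. Otherwise the same row, one of 2, 3, 5 and 7, applies for both sets of axioms. One of its conditions holds with $\FE$ and fails without it. Apply the induction hypothesis to this condition. If it concerns the body, use the first claim of Lemma~\ref{lem:steps}. If it concerns the domain, use (a) in row 2, (b) in row 3, and (d) in rows 5 and 7. \qed
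\end{proof}

\begin{proof}[of Theorem~\ref{thm:complete}]
Suppose that $S\rhd_\ax q^\eps$ fails for some $q^\eps\le\gamma$. We find a model of $\TT+\ax$ and an instance in it that refutes $q^\eps$, which contradicts statement (3) of the theorem.

For $\FE$ and $\UA$, use Proposition~\ref{prop:defect}(1). For $\CL$, use Proposition~\ref{prop:defect}(2). When $q=4$, this goes through~\eqref{eq:cl}: a $\ta^\eps$-defect, a $\tb^\eps$-defect and twins each refute $4^\eps$ in $\mathcal Z$. For $\emptyset$, use $\mathcal G$ if $S\rhd_\FE q^\eps$ fails as well, and Proposition~\ref{prop:defect}(3) otherwise. \qed
\end{proof}

\section{Applications and limits}\label{sec:apps}

We omit $\El$ in this section. In each example, $P$ has class $(1,0)$ and the goal is $1^+$.

\subsection{New transfers}

\paragraph{Type operators.} For Example~\ref{ex:op}, consider $\Pi F:\U^\alpha\to\U^\beta.\,P\,F$. Row 3 asks for $\ta^-$ on the domain. If $\U^\beta$ is one-sided, row 4 provides it for every $\alpha$, without axioms. Otherwise row 5 asks for $\U^\alpha\rhd\tb^+$, that is, for $\alpha\ge(3,3)$ and $\NU$. In both cases \Trocq{} requires $\alpha=\top$ and $\UA$.

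\paragraph{Extended domains.} In Example~\ref{ex:ext}, the inclusion of $I'$ in $I$ and a truncation map give $I$ the class $(\tb,4)$. Suppose that $V\,i$ has class $(\tb,0)$, and consider
\[
\Pi Q:\bigl(\Pi i:I.\,V\,i\to\U^{(1,1)}\bigr).\ P\,Q.
\]
Under $\CL$, rows 3, 6 and 5 derive the transfer. Under $\UA$, row 7 asks for $I\rhd4^+$, which fails. By Theorem~\ref{thm:complete}, the transfer is then unprovable from the classes alone.

\subsection{Lower bounds}

\paragraph{Unavoidable axioms.} When all other atoms have class $\top$, the transfer of $\Pi F:(A\to B)\to C.\,P\,F$ is provable from $\FE$, and unprovable without axioms. The transfer of $\Pi f:(\Pi X:\U^\top.\,B\,X).\,P\,f$ is provable from $\UA$, and unprovable from either $\FE$ or $\CL$. These facts are now read off Figure~\ref{fig:meets}.

\paragraph{Weakest hypotheses.} In view of Lemma~\ref{lem:req}(4), identify the classes $(3,4)$ and $(4,3)$ with $\top$ on atoms.

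\begin{corollary}
Let $\ax$ be $\emptyset$, $\FE$ or $\UA$. Fix a class $\gamma$, and a shape whose atoms are not yet given classes. If some choice of classes makes $\gamma$ provable for the generic type, then there is a least such choice. One can decide whether it exists, and compute it, in linear time.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:complete}, provability is given by Figure~\ref{fig:meets}. The applicable rows do not depend on the classes of atoms, and are found in one bottom-up pass. One top-down pass then assigns to each node the requirements asked of it, at most eight. Check the conditions on axioms and universes, and give each atom the join of its requirements. \qed
\end{proof}

\subsection{Beyond shapes}

An individual type may transfer for reasons that its shape does not show, as $X\to X$ does. One might hope for a calculus that is complete for every type. No decidable calculus can be.

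\begin{proposition}\label{prop:undec}
Let $\ax$ be one of $\emptyset$, $\FE$, $\UA$, $\CL$. Given $\Delta\vdash A\ty_0$, it is undecidable whether $\TT+\ax$ has a term of type $|A|\to|A|'$ in context $\tr\Delta$.
\end{proposition}
\begin{proof}
It is undecidable whether finitely many definite Horn clauses $H_1,\dots,H_n$ entail a ground atomic formula $G$~\cite{tarnlund}. Given such a problem, let $\Delta$ declare a sort $D:\U_0^\top$, the function symbols on $D$ including a constant, the predicate symbols with values in $\U_0^\top$, and a variable $Z:\U_0^{(0,0)}$. Put
\[
\phi\triangleq H_1\to\dots\to H_n\to G,\qquad A\triangleq(\phi\to Z)\to Z.
\]
If the entailment holds, it has a proof by instantiation and modus ponens. So $|\phi|'$ is inhabited, and hence so are $|A|'$ and $|A|\to|A|'$.

If it fails, take the least Herbrand model on both sides, with identity structures. This is an interpretation in $\mathcal Z$, and also in $\mathcal S$ as a discrete one. It makes $\phi$ empty. Put $Z=\one$ and $Z'=\zero$. Then $|A|$ is inhabited and $|A|'$ is empty. \qed
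\end{proof}

\section{Conclusion}\label{sec:concl}

The abstraction theorem of \Trocq{} becomes an equivalence once a few rules are added, for universes, for kinds, for two classes of atoms, and for classical logic. The lattice of classes and the basic combinators for products are due to Cohen, Crance and Mahboubi~\cite{trocq,trocqj}. Theorem~\ref{thm:complete} confirms in particular that their tables for products of atoms are optimal under univalence, up to the identification of $(3,4)$ and $(4,3)$ with $\top$.

Totality and uniqueness conditions also govern transfer in Isabelle~\cite{hk}, in the translation of Anand and Morrisett~\cite{am}, and in the recent Lean tactic of Chen and Raggi~\cite{cr}. Anand and Morrisett already observe that uniformity of polymorphic propositions cannot be achieved in general. Plante et al.~\cite{plante} show that proof repair along algebra isomorphisms does not need univalence. We know of no earlier completeness theorem for a calculus of this kind. The gap between $\NU$ and $\UA$ in Theorem~\ref{thm:univ} is related to the decompositions of univalence studied by Orton and Pitts~\cite{op}.

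Some questions remain. The calculus is sound for sets of axioms that contain $\NU$ but not $\UA$, but we have not proved it complete for them. As in the core of \Trocq{}, sums and inductive types enter only as constants, and their own exact rules are still to be found. Finally, the proofs in this article have not been mechanized.

\end{document}
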